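\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\Nn}{\mathsf{N}}
\newcommand{\Mm}{\mathsf{M}}
\newcommand{\propinquity}{\mathsf{\Lambda}}
\newcommand{\mk}[1]{\mathsf{mk}_{#1}}
\newcommand{\StateSpace}{\mathscr{S}}
\newcommand{\sa}[1]{\mathfrak{sa}(#1)}
\newcommand{\dom}[1]{\operatorname{dom}(#1)}
\newcommand{\Lqcms}{Leibniz quantum compact metric space}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
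\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Distance Zero for the Quantum Propinquity]{Distance Zero for the Quantum Gromov-Hausdorff Propinquity: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Latr\'emoli\`ere's theorem that two Leibniz quantum compact metric spaces at quantum propinquity zero are isometrically *-isomorphic. The graph of the isomorphism is obtained in one step, as the set of limits, along an ultrafilter, of the endpoints of elements chosen along shorter and shorter treks. No target sets, no diagonal argument and no construction of an inverse are needed. The argument also applies to the dual propinquity.
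\end{abstract}

\maketitle

\section{Introduction}

Noncommutative metric geometry, which grew out of the work of Connes \cite{Connes89} and Rieffel \cite{Rieffel98}, treats a C*-algebra with a suitable seminorm as a compact metric space, and asks when two such spaces are close. The first test of any answer is to identify the pairs at distance zero. Rieffel's quantum Gromov-Hausdorff distance \cite{Rieffel00} can vanish between C*-algebras which are not isomorphic. Kerr \cite{Kerr} and Li \cite{Li} removed this defect by building matrix states, or the graph of the multiplication, into the distance. Latr\'emoli\`ere's quantum propinquity \cite{Quantum} relies instead on the Leibniz inequality, and the main theorem about it \cite[Theorem 5.13]{Quantum} states that it vanishes only between spaces which are isometrically *-isomorphic. We present here a simpler proof of this theorem, under exactly the original hypotheses.

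The propinquity is an infimum of lengths of \emph{treks}, which are finite chains of \emph{bridges}. In \cite{Quantum}, each trek assigns to each Lipschitz element a family of \emph{target sets} of possible images, and the size and the algebra of these sets are estimated. The target sets are made to converge to points by compactness of a hyperspace and a diagonal argument over a countable dense set. The limit is then shown to be independent of an auxiliary parameter, to exist for the remaining elements, and to be a morphism. Finally, the construction is repeated along a further subsequence of reversed treks, and the two morphisms are proved to be inverse to each other. The later proofs known to us keep this scheme. The proof for the dual propinquity \cite{Dual} supplies the estimates needed to apply it, the variant in \cite{Triangle} inherits the property from \cite{Dual}, and the recent extension to proper spaces \cite{Proper} again takes a limit of set-valued maps.

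We construct the graph of the isomorphism rather than its values. Take treks from $\A$ to $\B$ whose lengths tend to zero, and choose an element in every algebra of every trek. The choices which satisfy a uniform Lipschitz bound and a uniform norm bound form a Jordan-Lie algebra $\V$. Limits of the two endpoints along an ultrafilter define morphisms $\alpha:\V\to\A$ and $\beta:\V\to\B$, which map onto the Lipschitz elements and satisfy $\|\alpha(x)\|=\|\beta(x)\|$. The isomorphism is $\alpha(x)\mapsto\beta(x)$. It respects products because $\V$ is an algebra, and it is invertible because $\A$ and $\B$ play the same role. Our only tools are the Cauchy-Schwarz inequality, the Arzel\`a-Ascoli theorem and one free ultrafilter.

Several ingredients come from earlier work. The norm estimate across a bridge is that of \cite[Proposition 5.3]{Quantum}. The seminorm which we attach to a trek is an iterated form of those in \cite[Theorem 6.3]{Quantum} and \cite[Theorem 3.1]{Triangle}, and what we call a corridor is a weakening of the tunnels of \cite{Dual}. Ultrafilters were used in this subject by Guido and Isola \cite{GuidoIsola}, who studied completeness and the existence of products on limits by means of \emph{Lip-ultraproducts}. Our $\V$ is the kind of sequence space from which these are built, though we need neither the quotient nor its theory. The contribution of this note is the observation that such a space, formed over the treks themselves, replaces the whole limiting argument described above. All the ingredients are proved below.

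We recall the objects of the theory in Section \ref{spaces-sec}, and extract what we need from a trek in Section \ref{treks-sec}. The theorem is proved in Section \ref{zero-sec}. The last section, on which nothing else depends, deals with the dual propinquity.

\section{Leibniz quantum compact metric spaces}\label{spaces-sec}

\begin{notation}
For a C*-algebra $\A$, we write $\sa{\A}$ for its self-adjoint part and $\StateSpace(\A)$ for its set of states. The Jordan and Lie products on $\sa{\A}$ are $a\circ b=\frac{1}{2}(ab+ba)$ and $\{a,b\}=\frac{1}{2i}(ab-ba)$. A \emph{Jordan-Lie morphism} is an $\R$-linear map preserving both.
\end{notation}

\begin{convention}
A seminorm $\Lip$ on $\sa{\A}$ is allowed to be infinite outside a subspace $\dom{\Lip}$, and $\inf\emptyset=\infty$. We call $\Lip$ \emph{Leibniz} when, for all $a,b\in\dom{\Lip}$:
\begin{equation*}
\max\bigl\{\Lip(a\circ b),\Lip(\{a,b\})\bigr\}\leq\|a\|\Lip(b)+\Lip(a)\|b\|.
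\end{equation*}
\end{convention}

\begin{definition}[\cite{Quantum}]
A \emph{\Lqcms} $(\A,\Lip)$ consists of a unital C*-algebra and a lower semicontinuous Leibniz seminorm on $\sa{\A}$, with dense domain and kernel $\R 1$, such that
\begin{equation*}
\mk{\Lip}(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)| : a\in\sa{\A},\ \Lip(a)\leq 1\}
\end{equation*}
metrizes the weak* topology of $\StateSpace(\A)$.
\end{definition}

By homogeneity, $|\varphi(a)-\psi(a)|\leq\Lip(a)\,\mk{\Lip}(\varphi,\psi)$ for $a\in\dom{\Lip}$. Compactness will enter through the easy half of a criterion of Rieffel \cite{Rieffel98}.

\begin{lemma}\label{compact-lem}
If $(\A,\Lip)$ is a {\Lqcms} and $r\geq 0$, then $\{a\in\sa{\A} : \|a\|\leq r,\ \Lip(a)\leq r\}$ is norm compact.
\end{lemma}

\begin{proof}
Evaluation at states maps this set isometrically onto a bounded family of $r$-Lipschitz functions on the compact space $(\StateSpace(\A),\mk{\Lip})$. It is therefore totally bounded, by the Arzel\`a-Ascoli theorem. It is closed by lower semicontinuity.
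\end{proof}

\section{Bridges, Treks and Corridors}\label{treks-sec}

From now on, $(\A,\Lip_\A)$ and $(\B,\Lip_\B)$ are {\Lqcms s}. The next two definitions are those of \cite{Quantum}.

\begin{definition}
A \emph{bridge} $\gamma=(\D,\omega,\pi,\rho)$ from $\A$ to $\B$ consists of a unital C*-algebra $\D$, unital *-monomorphisms $\pi:\A\to\D$ and $\rho:\B\to\D$, and an element $\omega\in\D$ for which the set
\begin{equation*}
\StateSpace_1(\omega)=\bigl\{\psi\in\StateSpace(\D) : \psi((1-\omega)^\ast(1-\omega))=\psi((1-\omega)(1-\omega)^\ast)=0\bigr\}
\end{equation*}
is not empty. Its \emph{length} $\lambda(\gamma)$ is the larger of the following two numbers.
\begin{itemize}
\item The \emph{reach} is the Hausdorff distance, for the norm of $\D$, between the sets $\{\pi(a)\omega : \Lip_\A(a)\leq 1\}$ and $\{\omega\rho(b) : \Lip_\B(b)\leq 1\}$.
\item The \emph{height} is the maximum of the Hausdorff distance for $\mk{\Lip_\A}$ between $\StateSpace(\A)$ and $\{\psi\circ\pi : \psi\in\StateSpace_1(\omega)\}$, and the Hausdorff distance for $\mk{\Lip_\B}$ between $\StateSpace(\B)$ and $\{\psi\circ\rho : \psi\in\StateSpace_1(\omega)\}$.
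\end{itemize}
\end{definition}

The Cauchy-Schwarz inequality, applied to $d(1-\omega)$ and $(1-\omega)d$, gives:
\begin{equation}\label{level-eq}
\psi(d\omega)=\psi(d)=\psi(\omega d)\qquad\text{for all $\psi\in\StateSpace_1(\omega)$ and $d\in\D$.}
\end{equation}

\begin{definition}
A \emph{trek} from $(\A,\Lip_\A)$ to $(\B,\Lip_\B)$ is a finite sequence of {\Lqcms s} $(\A_1,\Lip_1),\ldots,(\A_{n+1},\Lip_{n+1})$, beginning with $(\A,\Lip_\A)$ and ending with $(\B,\Lip_\B)$, together with bridges $\gamma_j=(\D_j,\omega_j,\pi_j,\rho_j)$ from $\A_j$ to $\A_{j+1}$ for $1\leq j\leq n$. Its \emph{length} is $\sum_{j=1}^n\lambda(\gamma_j)$. The \emph{quantum propinquity} $\propinquity((\A,\Lip_\A),(\B,\Lip_\B))$ is the infimum of the lengths of all such treks.
\end{definition}

The following notion records all that we shall use about a trek.

\begin{definition}\label{corridor-def}
Let $\varepsilon>0$. An \emph{$\varepsilon$-corridor} $(\E,\Nn,p,q)$ between $(\A,\Lip_\A)$ and $(\B,\Lip_\B)$ consists of a C*-algebra $\E$, a Leibniz seminorm $\Nn$ on $\sa{\E}$, and *-homomorphisms $p:\E\to\A$ and $q:\E\to\B$, such that
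\begin{align}
\Lip_\A(a)&=\inf\{\Nn(x) : x\in\sa{\E},\ p(x)=a\}&&\text{for all $a\in\sa{\A}$,}\tag{C1}\label{C1}\\
\|x\|&\leq\|p(x)\|+\varepsilon\Nn(x)&&\text{for all $x\in\dom{\Nn}$,}\tag{C2}\label{C2}
\end{align}
and such that the same two conditions hold with $\B$ and $q$ in place of $\A$ and $p$.
\end{definition}

\begin{proposition}\label{corridor-prop}
If some trek from $(\A,\Lip_\A)$ to $(\B,\Lip_\B)$ has length less than $\varepsilon$, then there is a $2\varepsilon$-corridor between these spaces.
\end{proposition}

\begin{proof}
Choose numbers $\varepsilon_j>\lambda(\gamma_j)$ with sum $\varepsilon$. Let $\E=\A_1\oplus\cdots\oplus\A_{n+1}$, and let $p$ and $q$ be the first and last coordinates. For $x\in\E$, put
\begin{equation*}
\delta_j(x)=\pi_j(x_j)\omega_j-\omega_j\rho_j(x_{j+1}),
\end{equation*}
and for $x\in\sa{\E}$, put
\begin{equation*}
\Nn(x)=\max\left\{\max_{1\leq j\leq n+1}\Lip_j(x_j),\ \max_{1\leq j\leq n}\frac{\|\delta_j(x)\|}{\varepsilon_j}\right\}.
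\end{equation*}
Since $\delta_j(xy)=\pi_j(x_j)\delta_j(y)+\delta_j(x)\rho_j(y_{j+1})$, both $\|\delta_j(xy)\|$ and $\|\delta_j(yx)\|$ are at most $\|x\|\|\delta_j(y)\|+\|\delta_j(x)\|\|y\|$. Thus $\Nn$ is a maximum of Leibniz seminorms, and so it is Leibniz.

\smallskip
\emph{The reach gives (\ref{C1}).} Clearly $\Lip_\A(p(x))\leq\Nn(x)$. Conversely, let $\Lip_\A(a)<r<\infty$ and set $x_1=a$. Once $x_j$ is chosen with $\Lip_j(x_j)\leq r$, the definition of the reach of $\gamma_j$, applied to $x_j/r$, provides $x_{j+1}$ with $\Lip_{j+1}(x_{j+1})\leq r$ and $\|\delta_j(x)\|\leq r\varepsilon_j$. After $n$ steps we have $p(x)=a$ and $\Nn(x)\leq r$. For $q$, start from the last coordinate and go backwards.

\smallskip
\emph{The height gives (\ref{C2}).} Let $x\in\dom{\Nn}$ and $\varphi\in\StateSpace(\A_j)$, with $j\leq n$. Choose $\psi\in\StateSpace_1(\omega_j)$ with $\mk{\Lip_j}(\varphi,\psi\circ\pi_j)\leq\varepsilon_j$. By Equation (\ref{level-eq}), we have $\psi(\pi_j(x_j))=\psi(\delta_j(x))+\psi(\rho_j(x_{j+1}))$, so that
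\begin{equation*}
|\varphi(x_j)|\leq\varepsilon_j\Lip_j(x_j)+\|\delta_j(x)\|+\|x_{j+1}\|\leq 2\varepsilon_j\Nn(x)+\|x_{j+1}\|.
\end{equation*}
Taking the supremum over $\varphi$, and arguing in the same way with the states of $\A_{j+1}$, we get $\bigl|\|x_j\|-\|x_{j+1}\|\bigr|\leq 2\varepsilon_j\Nn(x)$. Hence the norms of any two coordinates of $x$ differ by at most $2\varepsilon\Nn(x)$. As $\|x\|=\max_j\|x_j\|$, this proves (\ref{C2}), with constant $2\varepsilon$, for both $p$ and $q$.
\end{proof}

\section{Distance Zero}\label{zero-sec}

Fix a free ultrafilter $\U$ on the positive integers. Recall that every sequence in a compact metric space has a unique limit along $\U$, that such limits commute with continuous maps of finitely many variables, and that they agree with ordinary limits when those exist.

\begin{theorem}\label{main}
Let $(\A,\Lip_\A)$ and $(\B,\Lip_\B)$ be {\Lqcms s}. Assume that
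\begin{equation*}
\propinquity((\A,\Lip_\A),(\B,\Lip_\B))=0,
\end{equation*}
or merely that there is an $\varepsilon$-corridor between them for every $\varepsilon>0$. Then there is a *-isomorphism $h:\A\to\B$ with $\Lip_\B\circ h=\Lip_\A$.
\end{theorem}

\begin{proof}
By Proposition (\ref{corridor-prop}), under either assumption we can choose a $\frac1k$-corridor $(\E_k,\Nn_k,p_k,q_k)$ for each $k\geq 1$. Let $\V$ be the real vector space of all sequences $x=(x_k)_{k\geq 1}$, with $x_k\in\sa{\E_k}$, such that
\begin{equation*}
\sup_k\|x_k\|<\infty\quad\text{and}\quad\Mm(x):=\sup_k\Nn_k(x_k)<\infty.
\end{equation*}
As each $\Nn_k$ is Leibniz, $\V$ is closed under termwise Jordan and Lie products. For $x\in\V$, the sequence $(p_k(x_k))_k$ is bounded in norm, and $\Lip_\A(p_k(x_k))\leq\Mm(x)$ by (\ref{C1}). The same holds for $(q_k(x_k))_k$. By Lemma (\ref{compact-lem}), the norm limits
\begin{equation*}
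\alpha(x)=\lim_{\U}p_k(x_k)\in\sa{\A}\quad\text{and}\quad\beta(x)=\lim_{\U}q_k(x_k)\in\sa{\B}
\end{equation*}
therefore exist. The maps $\alpha$ and $\beta$ are Jordan-Lie morphisms, since the $p_k$ and $q_k$ are and the operations are continuous.

\smallskip
\emph{We first pass to the limit in the two conditions which define a corridor.}

\begin{claim}\label{norm-claim}
$\|\alpha(x)\|=\|\beta(x)\|$ for all $x\in\V$.
\end{claim}

By (\ref{C2}), we have $\|p_k(x_k)\|\leq\|x_k\|\leq\|p_k(x_k)\|+\Mm(x)/k$. So $\|\alpha(x)\|=\lim_\U\|x_k\|$, and likewise $\|\beta(x)\|=\lim_\U\|x_k\|$.

\begin{claim}\label{lip-claim}
$\Lip_\A(a)=\inf\{\Mm(x) : x\in\V,\ \alpha(x)=a\}$ for all $a\in\sa{\A}$, and likewise for $\Lip_\B$ and $\beta$. In particular, $\alpha(\V)=\dom{\Lip_\A}$ and $\beta(\V)=\dom{\Lip_\B}$.
\end{claim}

Lower semicontinuity gives $\Lip_\A(\alpha(x))\leq\Mm(x)$. Conversely, if $\Lip_\A(a)<r<\infty$, then (\ref{C1}) provides $x_k\in\sa{\E_k}$ with $p_k(x_k)=a$ and $\Nn_k(x_k)\leq r$, and (\ref{C2}) gives $\|x_k\|\leq\|a\|+r$. Thus $x\in\V$, with $\alpha(x)=a$ and $\Mm(x)\leq r$. The argument for $\beta$ is the same.

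\smallskip
\emph{We can now read off the isomorphism.} By Claim (\ref{norm-claim}), the linear maps $\alpha$ and $\beta$ have the same kernel, and the formula
\begin{equation*}
h(\alpha(x))=\beta(x)\qquad(x\in\V)
\end{equation*}
defines an isometric Jordan-Lie isomorphism from $\alpha(\V)=\dom{\Lip_\A}$ onto $\beta(\V)=\dom{\Lip_\B}$. For $a\in\dom{\Lip_\A}$, the conditions $\alpha(x)=a$ and $\beta(x)=h(a)$ single out the same elements of $\V$, so $\Lip_\B(h(a))=\Lip_\A(a)$ by Claim (\ref{lip-claim}).

Both domains are dense, so $h$ extends by continuity to an isometric Jordan-Lie isomorphism from $\sa{\A}$ onto $\sa{\B}$. This bijection carries one domain onto the other, so $\Lip_\B\circ h=\Lip_\A$ holds also where $\Lip_\A$ is infinite. The complex linear extension of $h$ is a *-preserving bijection from $\A$ onto $\B$. It is multiplicative, because $ab=a\circ b+i\{a,b\}$ for $a,b\in\sa{\A}$, and $\sa{\A}$ spans $\A$.
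\end{proof}

\begin{remark}
Restricting the treks to a subclass $\mathcal{C}$ of {\Lqcms s} can only increase the infimum of their lengths. The theorem thus also holds for each of the propinquities $\propinquity_{\mathcal{C}}$ which \cite{Quantum} attaches to such subclasses.
\end{remark}

\section{Comparison with the dual propinquity}

A \emph{tunnel} \cite{Dual,Triangle} from $(\A,\Lip_\A)$ to $(\B,\Lip_\B)$ is a {\Lqcms} $(\E,\Nn)$ with *-epimorphisms $p:\E\to\A$ and $q:\E\to\B$ which both satisfy (\ref{C1}). Its \emph{extent} is the larger of the Hausdorff distances, for $\mk{\Nn}$, from $\StateSpace(\E)$ to $\{\varphi\circ p : \varphi\in\StateSpace(\A)\}$ and to $\{\varphi\circ q : \varphi\in\StateSpace(\B)\}$. The dual propinquity, in the form given in \cite{Triangle}, is the infimum of the extents of tunnels. Its coincidence property follows from Theorem (\ref{main}) as well.

\begin{corollary}[\cite{Dual,Triangle}]
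If there are tunnels of arbitrarily small extent from $(\A,\Lip_\A)$ to $(\B,\Lip_\B)$, then there is a *-isomorphism $h:\A\to\B$ with $\Lip_\B\circ h=\Lip_\A$.
\end{corollary}

\begin{proof}
In a tunnel of extent less than $\varepsilon$, each $\psi\in\StateSpace(\E)$ lies within $\varepsilon$ of $\varphi\circ p$ for some $\varphi\in\StateSpace(\A)$. Hence $|\psi(x)|\leq\|p(x)\|+\varepsilon\Nn(x)$ for $x\in\dom{\Nn}$, which gives (\ref{C2}). The same applies to $q$, so the tunnel is an $\varepsilon$-corridor.
\end{proof}

\begin{remark}
In the proof of Theorem (\ref{main}), the Leibniz inequality served only to show that $\V$ is closed under products. For this, it suffices that $\Nn_k(x\circ y)$ and $\Nn_k(\{x,y\})$ be bounded by $F(\|x\|,\|y\|,\Nn_k(x),\Nn_k(y))$, where the real-valued function $F$ is nondecreasing in each variable and does not depend on $k$. The proof of the corollary therefore applies without change to the quasi-Leibniz tunnels of \cite{Compactness}.
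\end{remark}

\end{document}
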